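# An elementary proof of Rozenblum's theorem on radial Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozenblum proved that sign changes of a compactly supported or rapidly decaying radial symbol do not lower the upper asymptotics of the singular value counting function of a Toeplitz operator. We give one short real-variable proof for all seven spaces in his theorem. The main step is Chebyshev's inequality for a sum of exponential random variables. For compactly supported symbols the proof gives a limit in place of the upper limit. An example shows that no decay condition can replace compact support in this improvement.

## 1. Introduction

### Setting and statement

We consider analytic functions on $\mathbb C^d$ ($d\ge1$), harmonic functions on $\mathbb R^d$ ($d\ge2$), and solutions of the Helmholtz equation $\Delta u+u=0$ on $\mathbb R^d$ ($d\ge2$). Each class gives two spaces:

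- a *Bergman space* on the ball $|x|<R$, with the $L^2$ norm;
- a *Bargmann space* on the whole space, with the norm of $L^2(e^{-|x|^2}dx)$.

The seventh space is the *Agmon–Hörmander space* of Helmholtz solutions, with $\|u\|^2=\lim_{r\to\infty}r^{-1}\int_{|x|<r}|u|^2dx$.

Put $\rho(r)=e^{-r^2}$ for Bargmann spaces and $\rho=1$ otherwise. The Toeplitz operator $T_V$ is defined by the form $\int V(|x|)\,|u(x)|^2\rho(|x|)\,dx$. Let $n(\lambda;V)$ be the number of its singular values exceeding $\lambda$, counted with multiplicity.

Throughout, $V$ is real, bounded, measurable and not almost everywhere zero, and $b\in(0,\infty]$ is the supremum of its essential support. In Bergman spaces we assume $b<R$. In the other spaces we assume *rapid decay*: $V(r)=O(e^{-r^\sigma})$ for every $\sigma>0$.

Put $(p,\kappa)=(d,\,1/d!)$ in the analytic cases and $(p,\kappa)=(d-1,\,2/(d-1)!)$ otherwise. For small $\lambda>0$, let $L=\log(1/\lambda)$ and define $K=K(\lambda)$ by $\Phi(K)=L$, with $\Phi$ as follows.

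| Space | $\Phi(x)$ | $K(\lambda)\sim$ |
|---|---|---|
| Bergman | $2x\log(R/b)$ | $L/(2\log(R/b))$ |
| Bargmann | $x\log x$ | $L/\log L$ |
| Agmon–Hörmander | $2x\log x$ | $L/(2\log L)$ |

**Theorem.** *In each of the seven spaces,*
$$\limsup_{\lambda\to0}\frac{n(\lambda;V)}{K(\lambda)^p}=\kappa .$$
*If $V$ has compact support, or if $V\ge0$, the upper limit is a limit. In particular,*
$$\limsup_{\lambda\to0}\frac{n(\lambda;V)}{n(\lambda;|V|)}=1, \tag{1}$$
*and this is a limit when $V$ has compact support.*

The upper-limit statements are the main result of Rozenblum [1, (4.1), Theorems 4.1 and 4.2]. We have corrected three normalizations in the arXiv text of [1]:

- In the harmonic and Helmholtz cases of Theorem 4.1, the power of $|\log\lambda|$ should be $-(d-1)$.
- The constant in Theorem 4.2(ii) should be $2/(d-1)!$.
- The constant in Theorem 4.2(iii) should be $2^{2-d}/(d-1)!$.

The indicator function of a ball already forces these values. Statement (1) is unaffected.

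### Previous work

For sign-definite symbols in analytic Bargmann spaces, the asymptotics are due to Raikov–Warzel [2] and Melgaard–Rozenblum [3]. For compactly supported symbols of variable sign in one complex variable, Luecking [4] excluded finite rank, and Pushnitski–Rozenblum [5] obtained asymptotics under geometric conditions on the supports of $V_\pm$.

The only earlier proof of (1) that I know is the one in [1]. It starts with a combinatorial analysis of rearrangements and then splits into cases.

- For Bergman spaces it uses the Levinson–Boas theorem on functions of exponential type, as improved by Leont'ev, followed by a support theorem for moments.
- For the other spaces it uses Eiderman's uniqueness theorem for analytic functions in a half-plane, followed by Mellin inversion.
- The Helmholtz cases also need Neumann's series in squares of Bessel functions, with a distinction between even and odd dimensions.

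### What is new

The proof below needs none of those results and no complex analysis. It rests on two short lemmas, both proved in full. Lemma 1 shows that few moments of a signed measure can be small, with a single argument for bounded and unbounded supports. Lemma 2 turns the Bessel integrals into ordinary moments. We then count eigenvalues in their natural order, so no rearrangement is needed.

The existence of the limit for all compactly supported radial symbols and the example in Section 5 go beyond the statements in [1]. Section 5 is not used in the proof of the Theorem.

Some of the ideas are classical. For bounded support, Lemma 1 is essentially the bounded-moments theorem of Mikusiński and Ryll-Nardzewski [6]; see also [7, Proposition 1.12]. Related results on the half-line are in [8, 9]. Testing moments against an approximate step function goes back to Phragmén and Mikusiński [10]. Our step polynomials come from the generalized Bernstein basis of Hirschman and Widder [11], and their probabilistic meaning is well known [12].

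## 2. Few moments are small

By a *measure* we mean a finite signed Borel measure on $(0,\infty)$. Write
$$m_k=\int t^k\,d\mu,\qquad M_k=\int t^k\,d|\mu|.$$
Call $\mu$ *rapidly decaying* if all $M_k$ are finite and $\log^+M_k=o(k\log k)$. The *density* and *lower density* of a set $E$ of positive integers are the limit and lower limit of $\#(E\cap[1,x])/x$ as $x\to\infty$.

**Lemma 1.** *Let $a>0$, and let $\mu$ be a rapidly decaying measure with $|\mu|((a,\infty))>0$. Then*
$$E=\{k\ge1:\ |m_k|\le a^k\}$$
*has lower density zero. If $\mu$ has bounded support, then $E$ has density zero.*

**Proof.** Suppose that one of the assertions fails, and put $h(k)=\sum_{i\in E,\,i\le k}1/i$. Then
$$h(k)\to\infty,\qquad \log^+M_k=o(k\,h(k)). \tag{2}$$
Indeed, positive lower density gives $h(k)\ge\delta\log k-O(1)$ for some $\delta>0$, by partial summation. For bounded support we have $\log^+M_k=O(k)$, and $h\to\infty$ because a set with a convergent sum of reciprocals has density zero.

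We will show that $\mu((c,\infty))=0$ for every $c>a$ that is not an atom of $\mu$. Such $c$ are dense in $(a,\infty)$, so $\mu$ vanishes there, a contradiction. Rescaling $t$ and $a$ by the factor $1/c$ preserves $E$ and (2). We may therefore assume that $c=1$, $a<1$ and $\mu(\{1\})=0$.

Take a positive integer $q$ with $e^5a^q<1$. Let $\ell_j$ be the $(jq)$-th element of $E$, and let $S_N=\sum_{j\le N}1/\ell_j$. Then
$$\ell_j\ge jq,\qquad |\ell_i-\ell_j|\ge q|i-j|,\qquad h(\ell_j)\le q+qS_j, \tag{3}$$
where the last inequality follows by grouping $E$ into blocks of $q$ elements. In particular, $S_N\to\infty$. Define
$$P_N(t)=\sum_{j\le N}B_{Nj}\,e^{-\ell_jS_N}\,t^{\ell_j},\qquad B_{Nj}=\prod_{i\le N,\ i\ne j}\frac{\ell_i}{\ell_i-\ell_j}.$$

*Step 1: $P_N$ is close to a step function.* Let $X$ be a sum of independent exponential random variables with means $1/\ell_1,\dots,1/\ell_N$. By partial fractions, its Laplace transform is
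$$\prod_{j\le N}\frac{\ell_j}{\ell_j+z}=\sum_{j\le N}B_{Nj}\frac{\ell_j}{\ell_j+z}.$$
Hence $\mathbb P(X>x)=\sum_jB_{Nj}e^{-\ell_jx}$ for $x\ge0$. In other words,
$$P_N(t)=\mathbb P(X-S_N>-\log t)\qquad(0<t\le e^{S_N}).$$
The mean of $X$ is $S_N$, and its variance is $\sum_j\ell_j^{-2}\le2/q^2$. Chebyshev's inequality gives
$$|P_N(t)-\mathbf 1_{t>1}|\le\eta_q(t):=\min\Big(1,\frac{2}{q^2\log^2t}\Big)\qquad(0<t\le e^{S_N}). \tag{4}$$

*Step 2: the coefficients are bounded independently of $N$.* Fix $j\le N$ and write $\ell=\ell_j$. By (3),
$$\prod_{i<j}\frac{\ell_i}{\ell-\ell_i}\le\frac{(\ell/q)^{j-1}}{(j-1)!}\le e^{\ell/q}.$$
For $i>j$, the inequality $e^{-x}\le1/(1+x)$ gives
$$\frac{\ell_i}{\ell_i-\ell}\,e^{-\ell/\ell_i}\le1+\frac{\ell^2}{\ell_i^2-\ell^2}\le1+\frac{(\ell/q)^2}{(i-j)^2}.$$
The product of these factors is at most $e^{\pi\ell/q}$, because $\prod_{m\ge1}(1+x^2/m^2)=\sinh(\pi x)/(\pi x)\le e^{\pi x}$ for $x>0$. The unused factors $e^{-\ell/\ell_i}$ with $i\le j$ multiply to $e^{-\ell S_j}$. Since $1+\pi<5$, we obtain
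$$|B_{Nj}|\,e^{-\ell_jS_N}\le e^{\ell_j(5/q-S_j)}. \tag{5}$$

*Step 3: integrate.* Since $\ell_j\in E$, (5) gives
$$\Big|\int P_N\,d\mu\Big|\le\sum_{j\ge1}(e^{5/q}a)^{\ell_j}\le\sum_{j\ge1}(e^5a^q)^j.$$
It also gives $|P_N(t)|\le G(t):=\sum_{j\ge1}e^{\ell_j(5/q-S_j)}t^{\ell_j}$ for all $N$. The function $G$ is $|\mu|$-integrable, because $S_j\to\infty$ and $\log^+M_{\ell_j}=o(\ell_jS_j)$ by (2) and (3). Together with (4), this yields
$$|\mu((1,\infty))|\le\sum_{j\ge1}(e^5a^q)^j+\int\eta_q\,d|\mu|+\int_{t>e^{S_N}}(1+G)\,d|\mu|.$$
For fixed $q$, the last term tends to zero as $N\to\infty$. The other two tend to zero as $q\to\infty$, the second by dominated convergence, since $\mu(\{1\})=0$. Thus $\mu((1,\infty))=0$. ∎

## 3. Bessel integrals are moments

For $\nu\ge0$, normalize the Bessel function by
$$\phi_\nu(t)=\Gamma(\nu+1)\Big(\frac2{\sqrt t}\Big)^{\nu}J_\nu(\sqrt t)=\sum_{j\ge0}\frac{(-t/4)^j}{j!\,(\nu+1)\cdots(\nu+j)}.$$
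We use the following form of Sonine's integral:
$$\phi_\nu(t)=1-\frac t4\int_0^1s^\nu\,\phi_1(t(1-s))\,ds. \tag{6}$$
To check it, integrate termwise, using $\int_0^1s^\nu(1-s)^jds=j!/((\nu+1)\cdots(\nu+j+1))$. Poisson's formula $\phi_1(r^2)=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\cos(ry)\,dy$ shows that $|\phi_1|\le1$ on $[0,\infty)$. Hence
$$|\phi_\nu(t)-1|\le\frac{t}{4(\nu+1)}\qquad(t\ge0). \tag{7}$$

**Lemma 2.** *Let $\alpha\ge0$, and let $\omega\neq0$ be a rapidly decaying measure. There is a rapidly decaying measure $\mu$ with $\sup\operatorname{supp}\mu=\sup\operatorname{supp}\omega$ and*
$$\int t^k\,d\mu=\int t^k\phi_{k+\alpha}(t)^2\,d\omega(t)\qquad(k=0,1,2,\dots).$$

**Proof.** By (6), $\phi_{k+\alpha}(t)=1+\int_0^1s^kg(t,s)\,ds$, where $g(t,s)=-\frac t4s^\alpha\phi_1(t(1-s))$ satisfies $|g|\le t/4$. Define a measure $\tau$ by
$$\int f\,d\tau=\int\Big[2\int_0^1f(ts)g(t,s)\,ds+\int_0^1\!\!\int_0^1f(tss')g(t,s)g(t,s')\,ds\,ds'\Big]d\omega(t).$$
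Taking $f(t)=t^k$ shows that $\mu=\omega+\tau$ has the required moments.

Fix $a\ge0$, and put $A_k=\int_{(a,\infty)}t^kd|\omega|$ and $x=t/(4(k+1))$. Each of the conditions $ts>a$ and $tss'>a$ forces $t>a$. Since $2x+x^2\le\frac12+3x^2$, we get
$$\int_{(a,\infty)}t^k\,d|\tau|\le\int_{(a,\infty)}t^k(2x+x^2)\,d|\omega|\le\frac{A_k}2+\frac{A_{k+2}}{2(k+1)^2}. \tag{8}$$
With $a=0$, this shows that $\mu$ is rapidly decaying. It also shows that $\mu$ vanishes on $(a,\infty)$ whenever $\omega$ does.

Conversely, suppose that $\mu$ vanishes on $(a,\infty)$. Then $\tau=-\omega$ there, so the left side of (8) equals $A_k$. Thus $A_{k+2}\ge(k+1)^2A_k$, and so $A_{2k}\ge(k!)^2A_0$. Rapid decay forces $A_0=0$, which means that $\omega$ vanishes on $(a,\infty)$. ∎

## 4. Proof of the Theorem

**The eigenvalues.** Write the real dimension as $2\alpha+2$, so that $\alpha\ge0$, and put $\nu=k+\alpha$. Let $\psi_k=\phi_\nu$ in the three spaces of Helmholtz solutions, and $\psi_k=1$ otherwise.

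Separation of variables gives the standard orthogonal basis
$$r^k\psi_k(r^2)\,Y(x/r),\qquad r=|x|,\quad k\ge0;$$
for the Agmon–Hörmander space, see [13, §2]. Here $Y$ runs through a basis, orthonormal on the unit sphere, of the homogeneous polynomials of degree $k$ that are analytic (on $\mathbb C^d$) or harmonic (on $\mathbb R^d$). There are $d_k\sim p\kappa k^{p-1}$ of them.

Since $V$ is radial, this basis diagonalizes $T_V$. Substituting $t=r^2$, we find that the $d_k$ basis vectors of degree $k$ have eigenvalue
$$\Lambda_k=\frac1{D_k}\int t^k\psi_k(t)^2\,d\omega(t),\qquad d\omega=V(\sqrt t)\,\rho(\sqrt t)\,t^\alpha\,dt, \tag{9}$$
where $D_k$ is twice their squared norm. The size of $D_k$ is as follows.

- *Bergman.* By (7), $D_k=\int_0^{R^2}t^\nu\psi_k^2\,dt\sim R^{2\nu+2}/(\nu+1)$.
- *Bargmann.* Here $D_k=\int_0^\infty t^\nu e^{-t}\psi_k^2\,dt\asymp\Gamma(\nu+1)$. Indeed, for the probability measure $t^\nu e^{-t}dt/\Gamma(\nu+1)$, (7) gives $\|\psi_k-1\|_{L^2}^2\le\frac{\nu+2}{16(\nu+1)}\le\frac18$.
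- *Agmon–Hörmander.* Here $D_k=\frac2\pi4^\nu\Gamma(\nu+1)^2$, because $r^{-1}\int_0^rJ_\nu(s)^2s\,ds\to1/\pi$ as $r\to\infty$.

Thus $\log D_k=2k\log R+o(k)$ in Bergman spaces, and $\log D_k\sim\Phi(k)$ in the other spaces.

The measure $\omega$ is rapidly decaying. Indeed, for every $\sigma>0$, its $k$-th absolute moment is at most
$$C_\sigma\int_0^\infty t^\nu e^{-t^\sigma}dt=\frac{C_\sigma}\sigma\,\Gamma\Big(\frac{\nu+1}\sigma\Big).$$
Take $\mu=\omega$ if $\psi_k=1$, and take $\mu$ from Lemma 2 otherwise. In all seven spaces we now have
$$\Lambda_k=m_k/D_k,$$
where the $m_k$ are the moments of a rapidly decaying measure $\mu$ with $\sup\operatorname{supp}\mu=b^2$.

**Their size.** Fix $\varepsilon\in(0,1)$. In Bergman spaces $|m_k|\le M_0b^{2k}$, and in the other spaces $\log^+|m_k|=o(k\log k)$. Hence
$$|\Lambda_k|\le e^{-(1-\varepsilon)\Phi(k)}\qquad\text{for all large }k. \tag{10}$$
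Choose $a\in(0,b^2)$. In Bergman spaces, take it so close to $b^2$ that $\log(R^2/a)<(1+\varepsilon)\log(R^2/b^2)$. Let $E$ be the set in Lemma 1. Since $|m_k|>a^k$ for positive $k\notin E$,
$$|\Lambda_k|>e^{-(1+\varepsilon)\Phi(k)}\qquad\text{for all large }k\notin E. \tag{11}$$

**Counting.** Recall that $e^{-\Phi(K)}=\lambda$, and note that $\Phi(x)/x$ is nondecreasing. For small $\lambda$, (10) gives $|\Lambda_k|\le\lambda$ whenever $k\ge K/(1-\varepsilon)$. Likewise, (11) gives $|\Lambda_k|>\lambda$ whenever $k\le K/(1+\varepsilon)$ and $k\notin E$, with a bounded number of exceptions.

Now $n(\lambda;V)=\sum_{|\Lambda_k|>\lambda}d_k$. Also $\sum_{k\le x}d_k\sim\kappa x^p$, and $d_k\le CK^{p-1}$ for $k\le K$. Therefore
$$\frac{\kappa}{(1+\varepsilon)^p}-C\,\frac{\#(E\cap[1,K])}{K}-o(1)\ \le\ \frac{n(\lambda;V)}{K^p}\ \le\ \frac{\kappa}{(1-\varepsilon)^p}+o(1).$$
As $\lambda\to0$, $K$ runs through all large real numbers. By Lemma 1, the term containing $E$ has lower limit zero, and it tends to zero if $b<\infty$. Letting $\varepsilon\to0$ gives the upper limit $\kappa$ in general, and the limit $\kappa$ for compact support.

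Finally, let $V\ge0$, and choose $r_0$ such that $W=V\mathbf 1_{[0,r_0]}$ is not almost everywhere zero. By (9), $n(\lambda;V)\ge n(\lambda;W)\sim\kappa K^p$, so the limit exists for $V$ too. Applying this to $|V|$ gives (1). ∎

## 5. The limit can fail without compact support

**Proposition.** *Let $U>0$ be continuous on $[0,\infty)$ and rapidly decaying. In the analytic Bargmann space on $\mathbb C$, there is a nonzero radial symbol with $|V|\le U$ and*
$$\liminf_{\lambda\to0}\frac{n(\lambda;V)}{n(\lambda;|V|)}=0.$$

**Proof.** Here $d_k=1$ and $\Lambda_k=m_k(w)/k!$, where $w(t)=V(\sqrt t)e^{-t}$ and $m_k(w)=\int_0^\infty t^kw\,dt$.

We first show that a small perturbation can cancel a long block of moments. Let $w$ be bounded and supported in $[0,c]$, let $j\ge2$ be an integer, and put $B=16^jc$. Given $N\ge1$, define a linear functional $F$ on polynomials of degree at most $jN$ by
$$F(x^k)=0\quad(k<N),\qquad F(x^k)=-B^{-k-1}m_k(w)\quad(N\le k\le jN).$$
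Then $|F(x^k)|\le16^{-jN}\|w\|_\infty$.

The Legendre polynomials $Q_i(x)=\sum_{k\le i}\binom ik\binom{i+k}k(-x)^k$ are orthogonal on $[0,1]$, where they satisfy $|Q_i|\le1$ and $\int_0^1Q_i^2\,dx=1/(2i+1)$. The absolute values of the coefficients of $Q_i$ sum to at most $8^i$. Set
$$u(t)=\mathbf 1_{[0,B]}(t)\sum_{i=0}^{jN}(2i+1)F(Q_i)\,Q_i(t/B).$$
By orthogonality, $m_k(u)=B^{k+1}F(x^k)$ for $k\le jN$. So adding $u$ to $w$ preserves the moments of order below $N$ and cancels those of order $N,\dots,jN$. Moreover,
$$\|u\|_\infty\le(jN+1)^2\,2^{-jN}\|w\|_\infty\to0\qquad(N\to\infty).$$

Put $H(t)=U(\sqrt t)e^{-t}$. Start with $N_1=1$ and $w_1=\delta\mathbf 1_{[0,1]}\le H/2$, where $\delta>0$. For $j=2,3,\dots$, apply the construction to $w_{j-1}$ to obtain $w_j=w_{j-1}+u$. Choose $N=N_j>(j-1)N_{j-1}$ so large that $|u|\le2^{-j}H$.

The limit $w=\lim w_j$ satisfies $|w|\le H$. By dominated convergence, $m_0(w)=\delta$, and $m_k(w)=0$ whenever $N_j\le k\le jN_j$ and $j\ge2$. So $V(r)=w(r^2)e^{r^2}$ is nonzero and $|V|\le U$.

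Choose $\lambda_j$ with $K(\lambda_j)=jN_j/2$. For large $j$, (10) with $\varepsilon=1/2$ gives $|\Lambda_k|\le\lambda_j$ for all $k\ge jN_j$. Hence $n(\lambda_j;V)\le N_j$, whereas $n(\lambda_j;|V|)\sim jN_j/2$ by the Theorem. ∎

## References

1. G. Rozenblum, On lower eigenvalue bounds for Toeplitz operators with radial symbols in Bergman spaces, *J. Spectr. Theory* 1 (2011), 299–325; arXiv:1012.3528. Numbering refers to the arXiv text.
2. G. Raikov and S. Warzel, Quasi-classical versus non-classical spectral asymptotics for magnetic Schrödinger operators with decreasing electric potentials, *Rev. Math. Phys.* 14 (2002), 1051–1072.
3. M. Melgaard and G. Rozenblum, Eigenvalue asymptotics for weakly perturbed Dirac and Schrödinger operators with constant magnetic fields of full rank, *Comm. Partial Differential Equations* 28 (2003), 697–736.
4. D. Luecking, Finite rank Toeplitz operators on the Bergman space, *Proc. Amer. Math. Soc.* 136 (2008), 1717–1723.
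5. A. Pushnitski and G. Rozenblum, On the spectrum of Bargmann–Toeplitz operators with symbols of a variable sign, *J. Anal. Math.* 114 (2011), 317–340.
6. J. Mikusiński and C. Ryll-Nardzewski, A theorem on bounded moments, *Studia Math.* 13 (1953), 51–55.
7. M. Newman, On rigidity of infinite exchangeable sequences, arXiv:2610.18992.
8. W. H. J. Fuchs, On the closure of $\{e^{-t}t^{a_\nu}\}$, *Proc. Cambridge Philos. Soc.* 42 (1946), 91–105.
9. B. Korenblum, A. Mascuilli and J. Panariello, A generalization of Carleman's uniqueness theorem and a discrete Phragmén–Lindelöf theorem, *Proc. Amer. Math. Soc.* 126 (1998), 2025–2032.
10. J. Mikusiński, On generalized exponential functions, *Studia Math.* 13 (1953), 48–50.
11. I. I. Hirschman and D. V. Widder, Generalized Bernstein polynomials, *Duke Math. J.* 16 (1949), 433–438.
12. A. Belton, D. Guillot, A. Khare and M. Putinar, Hirschman–Widder densities, arXiv:2101.02129.
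13. G. Rozenblum and N. Vasilevski, Toeplitz operators in the Herglotz space, arXiv:1605.06681.
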